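\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Optimal embeddings of dimer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev proved that the dimer group of a finite graph is linear and embeds in a right-angled Artin group. His targets grow factorially with the number $n$ of vertices, already for complete graphs. We show that the dimer group embeds in the group $Sp_n(\RR)$ of symplectic $n\times n$ matrices, and that for each even $n$ this dimension cannot be lowered over any field. For simple graphs, dimension $n/2$ suffices and $n/2-2$ may be necessary. Over the integers we obtain an undistorted embedding in dimension $3n/2$. We also embed the dimer group in a right-angled Artin group with $n(n+1)/2$ generators and prove that this number is asymptotically optimal.
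\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph with $n\geq 2$ vertices; multiple edges are allowed and loops are not. A dimer covering of $\Gamma$ is a family of disjoint edges covering all the vertices. We always assume that such a family exists, so that $n$ is even. Turaev \cite{T1} organized the dimer coverings into a cubed complex and proved that it is nonpositively curved. He also showed that its fundamental group, the {\it dimer group} $D(\Gamma)$, embeds in a finitely generated right-angled Artin group and hence in $SL_m(\ZZ)$ for some $m$. The sequel \cite{T2} obtains the same conclusions for matching groups, which are dimer groups of induced subgraphs.

The Artin group of \cite{T1}, \cite{T2} has a generator for every even cycle in $\Gamma$, and the standard integral representations \cite{DJ}, \cite{HsW} have dimension twice the number of generators. For the complete graph $K_n$ this dimension is at least $(n-1)!$. In the presence of multiple edges it is not bounded by any function of $n$. We know of no smaller bounds in the literature. The aim of this paper is to find the true size of both embeddings.

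Our main result is that {\it $D(\Gamma)$ embeds in $Sp_n(\RR)\subset SL_n(\RR)$, and the dimension $n$ is optimal}: for every even $n$, some dimer group of a graph with $n$ vertices has no faithful representation of smaller dimension over any field (Theorems \ref{real} and \ref{lowmulti}). If $\Gamma$ is simple, that is, has no multiple edges, then $D(\Gamma)$ embeds in $GL_{n/2}(\RR)$, while $D(K_n)$ requires dimension at least $n/2-2$ (Theorems \ref{real} and \ref{lowsimple}).

Over the integers, we embed $D(\Gamma)$ in $GL_{3n/2}(\ZZ)$ as an undistorted subgroup (Theorem \ref{integral}). Thus the optimal integral dimension lies between $n$ and $3n/2$. We do not determine its exact value.

For Artin groups the answer is quadratic. The group $D(\Gamma)$ embeds in a right-angled Artin group with one generator for each edge of $\Gamma$, and in one with $n(n+1)/2$ generators which depends only on $n$ (Theorem \ref{artin}). This follows rather quickly from a theorem of Kim and Koberda \cite{KK}. The harder half is that {\it every right-angled Artin group containing $D(K_n)$ has at least $(1/2-o(1))\,n^2$ generators} (Theorem \ref{lowartin}). No restriction on the subgroups of dimer groups beyond Turaev's can hold uniformly in $n$, because every finitely generated right-angled Artin group is a retract of a dimer group (Theorem \ref{retract}).

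To construct the representations, we attach a space of dimension $1$, $2$, or $3$ to each dimer and let it travel with the dimer. The transport of dimers comes from Turaev's study of braids in \cite[Section 10.4]{T1}. We twist each step of the transport by a transvection or a reflection. Matrices with indeterminate entries were used to represent right-angled Artin groups by Humphries \cite{Hu}, and our argument with reflections is modeled on the positivity argument behind Tits' representation of Coxeter groups. Faithful representations of right-angled Artin groups in very small dimensions were studied by Button \cite{Bu}.

Section \ref{paths} contains the combinatorics of paths in the dimer complex. The representations are constructed in Section \ref{reps}, and their dimensions are bounded from below in Section \ref{lowdim}. Sections \ref{secartin} and \ref{lowrank} do the same for Artin groups. Section \ref{compl} treats retracts and products of trees, and answers a question from \cite{T1} about braids.

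\section{Paths in the dimer complex}\label{paths}

\subsection{The dimer complex}\label{defs}
We recall what we need from \cite[Sections 8 and 9]{T1}. Put $N=n/2$. An {\it even cycle} is the set of edges of an embedded circle of even length in $\Gamma$. Taking every second edge splits it into two {\it halves}. Two even cycles are {\it independent} if they have no common vertex. If a dimer covering $A$ contains a half of an even cycle $s$, then {\it gliding} along $s$ replaces this half by the other one and produces a dimer covering $sA$.

The vertices of the {\it dimer complex} $X(\Gamma)$ are the dimer coverings, its edges are the glidings, and its $k$-cubes correspond to $k$ glidings along pairwise independent cycles. This complex is connected and nonpositively curved, and $D(\Gamma)=\pi_1(X(\Gamma))$.

An edge path $\alpha$ in $X(\Gamma)$ is given by its origin $A_0$ and by even cycles $s_1,\dots,s_r$; its vertices are $A_j=s_jA_{j-1}$. Distinguish a half in each even cycle. The {\it sign} $\varepsilon_j$ of the $j$-th step is $+1$ if $A_j$ contains the distinguished half of $s_j$, and is $-1$ otherwise. Let $\A=\A(\Gamma)$ be the group with a generator $g_s$ for each even cycle $s$ and the relations $g_sg_t=g_tg_s$ for independent $s,t$. By \cite[Section 9.2]{T1}, the formula
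$$\mu(\alpha)=g_{s_1}^{\varepsilon_1}\cdots g_{s_r}^{\varepsilon_r}$$
defines an injective homomorphism $\mu:D(\Gamma)\to\A$. In particular, $D(\Gamma)$ is torsion-free.

\subsection{Subgraphs}\label{subgraphs}
Let $\Gamma'$ be a subgraph of $\Gamma$ and let $\Gamma''$ be the subgraph induced on the remaining vertices. Suppose that both have dimer coverings; we allow $\Gamma''=\emptyset$. Then $X(\Gamma')\times X(\Gamma'')\subset X(\Gamma)$. A dimer covering of $\Gamma''$ therefore gives a homomorphism $D(\Gamma')\to D(\Gamma)$. It is injective, since its composition with $\mu$ and with the retraction $\A(\Gamma)\to\A(\Gamma')$ is the homomorphism $\mu$ of $\Gamma'$. As $X(\Gamma'')$ is connected, the resulting subgroup $D(\Gamma')\subset D(\Gamma)$ is well defined up to conjugation. For a base point in $X(\Gamma')\times X(\Gamma'')$, it commutes with $D(\Gamma'')$.

\subsection{Reduced paths}
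The homotopy class of an edge path does not change when we exchange two consecutive independent cycles or delete two consecutive equal cycles. Call a path {\it reduced} if no sequence of exchanges makes a deletion possible. A shortest loop in a homotopy class is reduced.

For a path of length $r$, let $\prec$ be the strict partial order on $\{1,\dots,r\}$ generated by the pairs $i<j$ such that $s_i$ and $s_j$ have a common vertex. This is the heap of the path in the sense of \cite{Vi}. We say that $j$ {\it covers} $i$ if $i\prec j$ and there is no $k$ with $i\prec k\prec j$.

\subsection{Markings}\label{markings}
Fix a partition of each even cycle $s$ into {\it couples}, each couple having one edge in either half. Let $\bar s$ be the set of couples of $s$. A {\it marking} of a dimer covering $A$ is a bijection $\{1,\dots,N\}\to A$. Under the gliding along $s$, we move the mark of each edge of $s\cap A$ to the other edge of its couple and keep the remaining marks.

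In this way a marking of the origin of a path determines markings $e_j:\{1,\dots,N\}\to A_j$ of all its vertices. Let
$$I_j=\{p\mid e_{j-1}(p)\in s_j\}=\{p\mid e_j(p)\in s_j\}$$
be the set of marks moved at the $j$-th step. These sets detect the order $\prec$.

\begin{lemma}\label{heap}
Consider a reduced path and indices $i<j$.

(a) If $s_i=s_j$ or $I_i\cap I_j\neq\emptyset$, then $i\prec j$.

(b) If $j$ covers $i$, then $s_i\neq s_j$, $I_i\cap I_j\neq\emptyset$, and $e_i(p)=e_{j-1}(p)$ for all $p\in I_i\cap I_j$.
\end{lemma}

\begin{proof}
The cycles of two successive steps moving a mark $p$ both contain the edge which carries $p$ between these steps. This gives (a), the case $s_i=s_j$ being obvious.

Let $j$ cover $i$. By (a), no step between $i$ and $j$ moves a mark of $I_i\cap I_j$. This proves the last claim of (b). The cycles $s_i,s_j$ have a common vertex $v$, and no $s_k$ with $i<k<j$ passes through $v$. So the edge of $A_i$ at $v$ stays in place, with its mark, until the $j$-th step. This edge lies in both $s_i$ and $s_j$, and its mark belongs to $I_i\cap I_j$. Finally, if $s_i=s_j$, then all $s_k$ with $i<k<j$ are independent from $s_i$, and the path is not reduced.
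\end{proof}

\section{Linear representations}\label{reps}

\subsection{The embedding theorems}

\begin{theor}\label{real}
The group $D(\Gamma)$ embeds in $Sp_n(\RR)\subset SL_n(\RR)$. If $\Gamma$ is simple, then $D(\Gamma)$ embeds in $GL_{n/2}(\RR)$.
\end{theor}

\begin{theor}\label{integral}
The group $D(\Gamma)$ embeds in $GL_{3n/2}(\ZZ)$, and hence in $SL_{3n/2+1}(\ZZ)$. The norms of the matrices grow exponentially with the word length in $D(\Gamma)$, so that the image is undistorted.
\end{theor}

These theorems are proved in Sections \ref{proofreal} and \ref{proofintegral} by means of the following construction.

\subsection{Twisted transport}\label{transport}
Let $\Lambda=\RR^d$ or $\ZZ^d$. For a set $J$, write $\Lambda^J$ for the module of maps $J\to\Lambda$. Suppose that an automorphism $T_s$ of $\Lambda^{\bar s}$ is given for each even cycle $s$. Both halves of $s$ are identified with $\bar s$, so that a step $A\to sA$ of sign $\varepsilon$ determines an isomorphism
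$$T_s^\varepsilon\oplus\id:\ \Lambda^A=\Lambda^{\bar s}\oplus\Lambda^{A\setminus s}\longrightarrow\Lambda^{\bar s}\oplus\Lambda^{A\setminus s}=\Lambda^{sA}.$$
Let $\rho(\alpha)$ be the composition of these isomorphisms along a path $\alpha$. Opposite steps give inverse maps, and steps along independent cycles act on different summands. Hence $\rho(\alpha)$ depends only on the homotopy class of $\alpha$, and $\alpha\mapsto\rho(\alpha)^{-1}$ is a representation of $D(\Gamma)$ of dimension $dN$. It is faithful provided $\rho(\alpha)\neq 1$ for every reduced loop $\alpha$ of length $r\geq 1$.

Given such a loop, identify each $\Lambda^{A_j}$ with $\Lambda^N$ via the marking $e_j$. Then
\begin{equation}\label{product}
\rho(\alpha)=P\,M_r\cdots M_1 .
\end{equation}
Here $M_j$ acts on $\Lambda^{I_j}=\Lambda^{\bar s_j}$ as $T_{s_j}^{\varepsilon_j}$ and fixes the other summands. The map $P$ is the permutation of the $N$ summands comparing $e_r$ with $e_0$; it does not depend on the $T_s$.

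We view elements of $\Lambda^{\bar s}$ as maps $s\to\Lambda$ constant on the couples. When vectors $a_s\in\Lambda^{\bar s}$ are given, we denote by $u_j\in\Lambda^N$ the vector equal to $a_{s_j}$ on $I_j$ and to zero elsewhere. Thus, for $p\in I_j$,
$$u_j(p)=a_{s_j}(e_{j-1}(p))=a_{s_j}(e_j(p)).$$

\subsection{Transvections}
Let $\Lambda=\RR^d$. Suppose that for each even cycle $s$ we have a non-zero vector $a_s\in\Lambda^{\bar s}$ and a non-zero covector $b_s\in(\Lambda^*)^{\bar s}=(\Lambda^{\bar s})^*$ such that

(i) $b_s(a_s)=0$;

(ii) $\sum_{e\in J}b_t(e)(a_s(e))\neq 0$ whenever $s\neq t$ and $J$ is a non-empty set contained in a half of $s$ and in a half of $t$.

\noindent Pick real numbers $\xi_s$ algebraically independent over the field generated by the coordinates of all $a_s$ and $b_s$. Set $T_s(x)=x+\xi_s\,b_s(x)\,a_s$. By (i), the inverse of $T_s$ is obtained by changing the sign of $\xi_s$.

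\begin{lemma}\label{transv}
The representation associated with these $T_s$ is faithful.
\end{lemma}

\begin{proof}
Consider a reduced loop of length $r\geq 1$. We have $M_j=1+\varepsilon_j\xi_{s_j}u_jw_j$, where the covector $w_j$ is equal to $b_{s_j}$ on $I_j$ and to zero elsewhere. So $M_r\cdots M_1-1$ is the sum, over all non-empty sets $\{j_1<\dots<j_k\}\subset\{1,\dots,r\}$, of the terms
\begin{equation}\label{term}
\pm\,\xi_{s_{j_1}}\cdots\xi_{s_{j_k}}\ w_{j_2}(u_{j_1})\cdots w_{j_k}(u_{j_{k-1}})\ u_{j_k}w_{j_1}.
\end{equation}
By Lemma \ref{heap}(a), such a term vanishes unless $j_1\prec\dots\prec j_k$. If $j$ covers $i$, then Lemma \ref{heap}(b) and condition (ii), applied to $J=e_i(I_i\cap I_j)$, give $w_j(u_i)\neq 0$. Therefore every maximal chain contributes a non-zero term.

We now exhibit a maximal chain whose term cannot cancel. Number the even cycles $t_1,t_2,\dots$ and put $C_0=\emptyset$. Obtain $C_q$ from $C_{q-1}$ by adding all indices $j$ such that $s_j=t_q$ and $j$ is comparable with every element of $C_{q-1}$. Indices carrying the same cycle are comparable, so each $C_q$ is a chain. The union $C$ of these chains is a maximal chain: an index comparable with all its elements was added when its cycle was considered.

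Let $C'$ be a chain with the same monomial in the $\xi_s$ as $C$. Assume inductively that the elements of $C'$ carrying $t_1,\dots,t_{q-1}$ form the set $C_{q-1}$. Then those carrying $t_q$ lie in $C_q\setminus C_{q-1}$. They exhaust this set, because the two monomials have the same degree in $\xi_{t_q}$. Hence $C'=C$.

Thus the monomial of $C$ has a non-zero coefficient in $M_r\cdots M_1$. The matrix \eqref{product} is a non-constant polynomial in the $\xi_s$, and so is different from $1$.
\end{proof}

\subsection{Proof of Theorem \ref{real}}\label{proofreal}
Take $\Lambda=\RR^2$ with the symplectic form $\omega=\det$. Choose distinct integers $x_s$ and set $a_s(e)=(1,x_s)$ and $b_s(e)=\omega(a_s(e),\cdot\,)$ for all $e\in s$. Condition (i) is clear. The sum in (ii) equals $|J|(x_s-x_t)\neq 0$. Each $T_s$ is a symplectic transvection for the direct sum of copies of $\omega$. By Lemma \ref{transv}, we obtain an embedding in $Sp_{2N}(\RR)$.

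If $\Gamma$ is simple, take $\Lambda=\RR$. Every even cycle $s$ now has at least two couples, so there is a function $c_s:\bar s\to\ZZ\setminus\{0\}$ with sum zero. Choose the $a_s$ so that their coordinates, for all $s$ together, are algebraically independent. Set $b_s(e)=c_s(e)/a_s(e)$. Then (i) holds. The sum in (ii) is $\sum_{e\in J}c_t(e)a_s(e)/a_t(e)$. This is a non-trivial combination of distinct Laurent monomials and is therefore non-zero. Lemma \ref{transv} applies again. \qed

\subsection{Proof of Theorem \ref{integral}}\label{proofintegral}
Take $\Lambda=\ZZ^3$ with the symmetric form
$$\langle x,y\rangle=2x_2y_2-x_1y_3-x_3y_1,$$
and provide each $\Lambda^J$ with the orthogonal sum of these forms. Choose distinct integers $m_s$ divisible by $3$. Let $\delta_s:s\to\{0,1\}$ be the characteristic function of one couple of $s$. Set $a_s(e)=(1,m_s,m_s^2-\delta_s(e))$. For $e\in s$ and $f\in t$,
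\begin{equation}\label{gram}
\langle a_s(e),a_t(f)\rangle=\delta_s(e)+\delta_t(f)-(m_s-m_t)^2 .
\end{equation}
In particular $\langle a_s,a_s\rangle=2$, and $T_s(x)=x-\langle x,a_s\rangle a_s$ is an involution of $\Lambda^{\bar s}$.

Consider a reduced loop $\alpha$ of length $r\geq 1$. For $i<j$, Lemma \ref{heap} and \eqref{gram} show that the number $\langle u_i,u_j\rangle$

-- is zero unless $i\prec j$;

-- is at most $0$ if $s_i\neq s_j$, and at most $2$ if $s_i=s_j$;

-- is at most $-7$ if $j$ covers $i$.

\noindent Let $v_0\in\Lambda^N$ have all components equal to $(0,0,1)$, and put $v_j=M_jv_{j-1}$. Then $v_j=v_{j-1}+c_ju_j$, where
$$c_j=-\langle v_{j-1},u_j\rangle=|I_j|-\sum_{i\prec j}c_i\langle u_i,u_j\rangle .$$
We prove by induction on $j$ that $c_j\geq 1$ and that $c_j\geq 2c_i$ for all $i\prec j$. This is clear if $j$ is minimal. Otherwise choose $i\prec j$ with the largest $c_i$. By the induction hypothesis, $j$ covers $i$. The indices $k<j$ with $s_k=s_j$ form a chain below $j$, so the sum of the corresponding $c_k$ is at most $2c_i$. Hence $c_j\geq 7c_i-4c_i\geq 2c_i$, which completes the induction.

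Let $\lambda:\Lambda^N\to\ZZ$ be the sum of the first coordinates of all components. This functional is invariant under $P$ and vanishes on $v_0$. Some mark belongs to at least $r/N$ of the sets $I_j$, and the corresponding indices form a chain. Therefore
$$\lambda(\rho(\alpha)v_0)=\sum_{j=1}^r c_j|I_j|\geq 2^{r/N-1}.$$
So $\rho(\alpha)\neq 1$, and the norm of $\rho(\alpha)$ is at least exponential in $r$. It remains to note that the word length of $\alpha$ in $D(\Gamma)$ is at most a constant times $r$. \qed

\section{Lower bounds on the dimension}\label{lowdim}

In this section representations are finite-dimensional, over an arbitrary field. Extending scalars, we assume that the field is algebraically closed.

\subsection{Graphs with multiple edges}
Let $\Gamma^k$ be the graph with two vertices and $k$ edges. Its dimer complex is the complete graph on $k$ vertices. In particular, $D(\Gamma^4)$ is free of rank $3$.

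\begin{theor}\label{lowmulti}
If $\Gamma$ contains $n/2$ disjoint copies of $\Gamma^4$, then every faithful representation of $D(\Gamma)$ has dimension at least $n$.
\end{theor}

\begin{proof}
By Section \ref{subgraphs}, $D(\Gamma)$ contains a product $U_1\times\dots\times U_N$ of non-abelian free groups, and we use a standard argument for such products. Each composition factor of a representation of the product has the form $W_1\otimes\dots\otimes W_N$, where $W_i$ is an irreducible representation of $U_i$. If the representation is faithful, then each $i$ satisfies $\dim W_i\geq 2$ in some factor; otherwise $U_i$ would be triangular and hence solvable. A factor in which this inequality holds for $k$ values of $i$ has dimension at least $2^k\geq 2k$. Summing over the factors gives the bound $2N$.
\end{proof}

\subsection{Free products}\label{free}
Call a group {\it decomposable} if it is torsion-free and is a free product of two non-trivial groups. Such a group contains a free subgroup of rank $2$. We recall two classical facts, cf.\ \cite[Chapter IV]{LS}.

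First, a non-trivial normal subgroup of a decomposable group is decomposable. Indeed, it lies in no conjugate of a free factor, the factors being malnormal. It is not cyclic, because centralizers of non-trivial elements have infinite index. The Kurosh subgroup theorem now applies.

Second, finitely many non-trivial normal subgroups of a decomposable group have a non-trivial intersection. If two of them met trivially, then their product would be both a non-trivial direct product and a non-trivial free product, which is impossible.

\begin{lemma}\label{decomp}
For even $n\geq 6$, the group $D(K_n)$ is decomposable. Each of its faithful representations has a faithful composition factor.
\end{lemma}

\begin{proof}
The edges of $X(K_n)$ given by Hamiltonian cycles lie in no square, and there are at least two of them. Removing their interiors leaves a connected complex, since any two dimer coverings of $K_n$ are related by glidings along $4$-cycles. Hence $D(K_n)$ has a free factor which is a free group of rank at least $2$.

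In a faithful representation, the intersection of the kernels of the composition factors is a unipotent, hence nilpotent, normal subgroup. By the two facts above, this intersection is trivial and so is one of the kernels.
\end{proof}

\subsection{Complete graphs}

\begin{theor}\label{lowsimple}
Every faithful representation of $D(K_n)$ has dimension at least $n/2-2$.
\end{theor}

\begin{proof}
We use induction on $N=n/2$. There is nothing to prove for $N\leq 2$, and for $N=3,4$ the group is non-abelian. Let $N\geq 5$ and suppose that $W$ is a faithful representation of dimension $m\leq N-3$.

Take a dimer covering $\{f_1,\dots,f_N\}$ as the base point. For $i\neq j$, the ends of $f_i,f_j$ span a copy of $K_4$, whose dimer complex is the boundary of a triangle. Let $\gamma_{ij}=\gamma_{ji}$ be a loop going once around it. This loop commutes with the subgroup $U_{ij}\cong D(K_{n-4})$ determined by the other vertices. In particular, it commutes with $\gamma_{kl}$ for $k,l\notin\{i,j\}$.

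For distinct $i,j,k$, the loops $\gamma_{ij}$ and $\gamma_{jk}$ generate a free group of rank $2$. Indeed, the six cycles involved are distinct and pass through the ends of $f_j$. They give free generators of a subgroup of $\A$, and $\mu(\gamma_{ij})$, $\mu(\gamma_{jk})$ are non-trivial words in disjoint triples of these generators.

By Lemma \ref{decomp} and the induction hypothesis, the $U_{ij}$-module $W$ has a composition factor of dimension at least $\max(2,N-4)\geq\max(2,m-1)$. This module is not irreducible, since otherwise $\gamma_{ij}$ would be a scalar, and hence central. So it has an irreducible submodule $W'$ with irreducible quotient, the two dimensions being $1$ and $m-1\geq 2$ in some order. By Schur's lemma, $\gamma_{ij}$ preserves $W'$ and acts on $W'$ and on $W/W'$ by scalars. If $\lambda_{ij}$ is the scalar on the larger factor, then
$$\gamma_{ij}=\lambda_{ij}+v_{ij}w_{ij}$$
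for a non-zero vector $v_{ij}\in W$ and a non-zero covector $w_{ij}\in W^*$.

Consider the square matrix $(w_{kN}(v_{1i}))$, where $2\leq i,k\leq N-1$. If $w_{iN}(v_{1i})=0$, then $\gamma_{1i}$ and $\gamma_{iN}$ preserve the line spanned by $v_{1i}$, and $\gamma_{1i}$ is a scalar on the quotient. They then generate a solvable group, which is false. So the diagonal entries are non-zero.

For $i\neq k$, the operators $v_{1i}w_{1i}$ and $v_{kN}w_{kN}$ commute. If $w_{kN}(v_{1i})\neq 0$, then their product is non-zero. Computing its image and kernel in both orders, we see that the two operators are proportional. Then $\gamma_{1i}$ and $\gamma_{kN}$ have the same centralizer. But for $l\notin\{1,i,k,N\}$, the loop $\gamma_{1l}$ commutes with $\gamma_{kN}$ and not with $\gamma_{1i}$. So the off-diagonal entries vanish. The matrix has rank $N-2$, contrary to $m\leq N-3$.
\end{proof}

\section{Embeddings in Artin groups}\label{secartin}

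\subsection{The groups $\B(\Gamma)$ and $\mathcal R_n$}\label{raag}
We describe a right-angled Artin group $R$ by its finite set of standard generators $Y$ and the graph $\Delta$ on $Y$ in which two generators are adjacent when they do {\it not} commute. For $Z\subset Y$, let $R_Z$ be the subgroup generated by $Z$. Killing $Y\setminus Z$ defines a retraction $R\to R_Z$.

Let $\B(\Gamma)$ be the right-angled Artin group generated by the edges of $\Gamma$, two edges commuting when they have no common vertex. This group appears in \cite{CW} and in \cite[Section 9.2]{T1}; the homomorphism $\A\to\B(\Gamma)$ considered in the latter paper kills the dimer group. Let $\mathcal R_n$ be the right-angled Artin group generated by the subsets of $\{1,\dots,n\}$ with one or two elements, two subsets commuting when they are disjoint. It has $n(n+1)/2$ generators.

\begin{theor}\label{artin}
The group $D(\Gamma)$ embeds in $\B(\Gamma)$ and in $\mathcal R_n$.
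\end{theor}

\subsection{Proof of Theorem \ref{artin}}
We use the first main theorem of \cite{KK}: if $\{z_s\}$ is a finite family of distinct conjugates of standard generators of $R$, then $R$ contains a copy of the right-angled Artin group with generators $g_s$ and with the relation $g_sg_t=g_tg_s$ for each commuting pair $z_s,z_t$.

For $R=\B(\Gamma)$ and an even cycle $s$, put $Y_s=s$. For $R=\mathcal R_n$, number the vertices of $\Gamma$ and let $Y_s$ consist of the generators contained in the set of vertices of $s$. In both cases $Y_s$ spans a connected subgraph of $\Delta$. If $s,t$ are independent, then $Y_s,Y_t$ are disjoint and commute. Otherwise some element of $Y_s$ is adjacent to some element of $Y_t$. Since $D(\Gamma)$ embeds in $\A$, it suffices to find conjugates $z_s\in R_{Y_s}$ of generators such that $z_s,z_t$ do not commute when $s,t$ are distinct and not independent.

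Let $\omega$ be a skew-symmetric form on the real vector space with basis $\{\hat y\}_{y\in Y}$ such that $\omega(\hat x,\hat y)\neq 0$ exactly for adjacent $x,y$. Let $y$ act by the transvection $v\mapsto v+\omega(\hat y,v)\hat y$. This defines an action of $R$ preserving $\omega$, and $gyg^{-1}$ acts by the transvection along $g\hat y$. The transvections along $v$ and $v'$ do not commute if $\omega(v,v')\neq 0$.

Write $Y_s=\{y_1,\dots,y_k\}$ so that each $y_j$ with $j\geq 2$ is adjacent to an earlier element. For integers $p_2,\dots,p_k$, put $h_s=y_k^{p_k}\cdots y_2^{p_2}$ and $z_s=h_sy_1h_s^{-1}$. Then
$$v_s:=h_s\hat y_1=\sum_j c_j\hat y_j,\qquad c_1=1,\qquad c_j=p_j\sum_{i<j}\omega(\hat y_j,\hat y_i)c_i\quad (j\geq 2).$$
The $c_j$ are linearly independent polynomials in $p_2,\dots,p_k$. Indeed, by induction $c_j\neq 0$, and $c_j$ involves $p_j$ while its predecessors do not.

Use separate variables for different cycles. If $s\neq t$ are not independent, then $\omega(v_s,v_t)$ is a non-trivial combination of linearly independent products of these polynomials. It remains to choose integer values of the variables at which none of these finitely many non-zero polynomials vanishes. \qed

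\section{A lower bound on the number of generators}\label{lowrank}

\subsection{The estimate}
The group $\B(K_n)$ has $\binom n2$ generators. This is asymptotically the least possible number.

\begin{theor}\label{lowartin}
If $D(K_n)$ embeds in a right-angled Artin group with $m$ standard generators, then $m\geq\binom n2-O(n^{2-1/36})$, with an absolute implied constant.
\end{theor}

We prove this in Section \ref{proofrank}, after translating an embedding into a system of intersecting families of sets. We keep the notation $R,Y,\Delta$ of Section \ref{raag}.

\subsection{Types}\label{types}
A {\it parabolic subgroup of type} $Z\subset Y$ is a conjugate of $R_Z$. Abelianization shows that the type is well defined and is monotone under inclusion. We use two known facts. Every subset of $R$ lies in a smallest parabolic subgroup \cite[Section 3]{AM}. By Servatius' centralizer theorem \cite{Se}, the centralizer of any element of $R$ is the direct product of a parabolic subgroup and an abelian group.

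For a subgroup $U\subset R$, let $P(U)$ be the smallest parabolic subgroup containing $[U,U]$, and let $\tau(U)\subset Y$ be its type. The set $\tau(U)$ is monotone in $U$ and does not change when $U$ is conjugated. Two subsets of $Y$ are {\it apart} if they are disjoint and no edge of $\Delta$ joins them.

\begin{lemma}\label{type}
(a) If subgroups $U_1,U_2\subset R$ commute elementwise, then $\tau(U_1)$ and $\tau(U_2)$ are apart.

(b) If $U\subset R$ is decomposable, then there is a set $C\subset\tau(U)$ which is connected in $\Delta$ and meets $\tau(U_1)$ for every non-abelian subgroup $U_1\subset U$.
\end{lemma}

\begin{proof}
(a) For $g\in U_2$, the group $[U_1,U_1]$ lies in the parabolic factor of the centralizer of $g$. Hence so does $P(U_1)$. Thus $P(U_1)$ commutes with $U_2$. The same argument, applied to $U_2$ and $g\in P(U_1)$, shows that $P(U_2)$ commutes with $P(U_1)$.

If $x\in\tau(U_1)$ and $y\in\tau(U_2)$ were adjacent, then retracting onto the free group $R_{\{x,y\}}$ we would find there commuting conjugates of $x$ and $y$. This is impossible. Consequently, any $x\in\tau(U_1)\cap\tau(U_2)$ commutes with all of $Z=\tau(U_1)$. After conjugation, $P(U_1)=R_{Z\setminus\{x\}}\times\langle x\rangle$. Commutators have exponent sum zero in $x$, so $[U_1,U_1]$ lies in the first factor. This contradicts the minimality of $P(U_1)$.

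(b) After conjugation, $[U,U]\subset R_{\tau(U)}=\prod_C R_C$, where $C$ runs over the components of $\tau(U)$ in $\Delta$. The group $[U,U]$ is decomposable by Section \ref{free}, so one of its projections to the factors $R_C$ is injective. If this $C$ were disjoint from $\tau(U_1)$, then the retraction $R\to R_C$ would kill the non-trivial subgroup $[U_1,U_1]$ of $[U,U]$.
\end{proof}

Suppose from now on that $D(K_n)\subset R$, and let $V$ be the set of vertices of $K_n$. A set $S\subset V$ with $6$ or $12$ elements spans a complete subgraph, whose dimer group is a subgroup $U_S\subset R$ defined up to conjugation. Put $\tau(S)=\tau(U_S)$. Section \ref{subgraphs} and Lemmas \ref{decomp} and \ref{type} give the following:

$(\ast)$ if $S$ and $S'$ are disjoint, then $\tau(S)$ and $\tau(S')$ are apart;

$(\ast\ast)$ if $S$ is the union of disjoint $6$-sets $T,T'$, then some path in $\Delta$ with all vertices in $\tau(S)$ leads from $\tau(T)$ to $\tau(T')$.

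\subsection{Heavy pairs}
For $x\in Y$, let $\F_x$ be the family of $12$-sets $S\subset V$ with $x\in\tau(S)$. A $2$-set $J\subset V$ is {\it heavy} for $x$ if every subset of $V\setminus J$ with at most $12$ elements is disjoint from some member of $\F_x$. Let $G_x$ be the set of these heavy pairs, viewed as a graph without isolated vertices. Part (c) of the next lemma is the usual branching argument for intersecting families, cf.\ \cite{EL}.

\begin{lemma}\label{heavy}
(a) If $x,y$ are equal or adjacent, then each edge of $G_x$ meets each edge of $G_y$.

(b) If $x\in\tau(T)$ for a $6$-set $T$, then each edge of $G_x$ meets $T$.

(c) At most $12^3n^9$ members of $\F_x$ contain no edge of $G_x$.
\end{lemma}

\begin{proof}
Suppose that $J\in G_x$ and $J'\in G_y$ are disjoint. Then some $S\in\F_x$ is disjoint from $J'$, and in turn some $S'\in\F_y$ is disjoint from $S$. This contradicts $(\ast)$. If $J\in G_x$ is disjoint from $T$, then so is some $S\in\F_x$, and $(\ast)$ gives $x\notin\tau(T)$. This proves (a) and (b).

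For each pair $J\notin G_x$, fix a set $Z_J\subset V\setminus J$ with at most $12$ elements meeting all members of $\F_x$. For each vertex $a$ lying in such a pair, let $Z_a$ be one of the sets $Z_J$ with $a\in J$. We may assume $\F_x\neq\emptyset$ and fix $S_0\in\F_x$. Let $S\in\F_x$ contain no edge of $G_x$. By $(\ast)$, it contains some $a\in S_0$. It then contains some $b\in Z_a$ and some $c\in Z_{\{a,b\}}$. These three vertices are distinct, and there are at most $12^3$ such triples.
\end{proof}

Call a $12$-set $S$ {\it exceptional} if for some $x\in Y$ one of the following holds:

(E1) $S\in\F_x$ and $S$ contains no edge of $G_x$;

(E2) $G_x$ has at most seven vertices and at least three of them lie in $S$.

\noindent There are $O(mn^9)$ exceptional sets. Let $H$ be the set of pairs $J\subset V$ such that
$$\sum_{x:\ J\in G_x}\frac 1{|G_x|}\geq 1,$$
where $|G_x|$ is the number of edges. Each $x$ contributes at most $1$ to the total of these sums, so $|H|\leq m$.

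\begin{lemma}\label{cross}
If $T,T'$ are disjoint $6$-sets and $S=T\cup T'$ is not exceptional, then some pair in $H$ has one element in $T$ and one in $T'$.
\end{lemma}

\begin{proof}
Suppose not. By a {\it star} we mean a star with at least two edges. Let $x\in\tau(S)$. The graph $G_x$ has an edge inside $S$, and by Lemma \ref{heavy}(a) it is a single edge, a star, or a triangle. A single edge belongs to $H$ and so lies in $T$ or in $T'$. The center of a star lies in $S$. A triangle has exactly two vertices in $S$, as (E2) fails.

Call $x$ {\it left} if $G_x$ has an edge inside $T$ or is a star centered in $T$. Define {\it right} in the same way using $T'$. No $x$ is both left and right. If $x$ is neither, we call it {\it neutral}; then $G_x$ is a triangle $abz$ with $a\in T$, $b\in T'$, $z\notin S$.

Every $x\in\tau(T)$ is left. Indeed, by Lemma \ref{heavy}(b) it is not neutral and $G_x$ has no edge inside $T'$. If $G_x$ were a star centered in $T'$, then all its leaves would lie in $T$ and (E2) would hold. Similarly, every element of $\tau(T')$ is right. By $(\ast\ast)$, there are a left $x$ and a right $y$ joined by a path in $\Delta$ whose interior vertices, if any, are neutral. We claim that
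\begin{equation}\label{two}
G_x=\{ab,az\},\qquad G_y=\{ab,bz\}
\end{equation}
for some $a\in T$, $b\in T'$, and $z\in V$. This gives $ab\in H$, a contradiction.

Suppose that the path has interior vertices. A pair meeting all edges of a triangle is one of these edges. By Lemma \ref{heavy}(a), all interior vertices therefore have the same triangle $abz$, and it contains $G_x$ and $G_y$. Since $x$ is left and $y$ is right, \eqref{two} follows.

Suppose that $x,y$ are adjacent. If $G_y$ had an edge $bb'$ inside $T'$, then $G_x$ would have no edge inside $T$. It would be a star $\{ab,ab'\}$ with $a\in T$, and (E2) would hold. By symmetry, $G_x$ has no edge inside $T$ either. So $G_x,G_y$ are stars with centers $a\in T$ and $b\in T'$. They contain edges $az$ and $bz'$, respectively, with $z\neq b$ and $z'\neq a$. Any two such edges meet, so that $z=z'$. This gives \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{lowartin}}\label{proofrank}
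We may assume that $m\leq n^2$. Let $H^c$ be the graph on $V$ complementary to $H$, and put $p=2|H^c|/n^2$. Consider the sequences $(a_1,\dots,a_6,b_1,\dots,b_6)\in V^{12}$ such that all $a_ib_j$ are edges of $H^c$. By two applications of the convexity of $t\mapsto t^6$, their number is at least
$$n^6\Bigl(n^{-6}\sum_{a\in V}\deg_{H^c}(a)^6\Bigr)^6\geq p^{36}n^{12}.$$
By Lemma \ref{cross}, each such sequence either has a repetition or enumerates an exceptional set. Their number is thus $O(n^{11})$. Hence $p=O(n^{-1/36})$ and
$$m\geq|H|=\binom n2-\frac{pn^2}2=\binom n2-O(n^{2-1/36}).$$
\qed

\section{Retracts, trees, and braids}\label{compl}

\subsection{Artin groups as retracts}
The construction below is similar to Sabalka's embedding of right-angled Artin groups in braid groups of graphs \cite{Sab}.

\begin{theor}\label{retract}
Every finitely generated right-angled Artin group $R$ is a retract of the dimer group of a bipartite graph. Hence a group embeds in a dimer group if and only if it embeds in a finitely generated right-angled Artin group.
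\end{theor}

\begin{proof}
Cover the vertices and edges of $\Delta$ by cliques $Q_1,\dots,Q_N$. Start with $N$ disjoint edges $b_iw_i$, which form the base dimer covering. For $y\in Y$, let $Q_{i_1},\dots,Q_{i_k}$ be the cliques containing $y$. Add new edges $w_{i_1}b_{i_2},\dots,w_{i_k}b_{i_1}$. Together with the edges $b_{i_j}w_{i_j}$ they form an even cycle $s_y$. Double one of the new edges. This creates a $2$-cycle $d_y$ and a second version $s'_y$ of $s_y$. The glidings along $s_y,d_y,s'_y$ form a loop $\gamma_y$.

Distinct generators $x,y$ commute exactly when $s_x,s_y$ are independent, and then $\gamma_x,\gamma_y$ commute. We obtain a homomorphism $R\to D(\Gamma)$ sending $y$ to $\gamma_y$, and a homomorphism $\A\to R$ sending $g_{s_y}$ to $y$ and all other generators to $1$. Distinguish the half of $s_y$ formed by the new edges. Then the composition of these two homomorphisms through $\mu$ is the identity of $R$.
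\end{proof}

\subsection{Products of trees}
Markings also sharpen the CAT(0) property of the universal covering $\widetilde X$ of $X(\Gamma)$. We use the standard relation between trees and colorings of hyperplanes, see \cite{CH}.

\begin{theor}
The $1$-skeleton of $\widetilde X$ embeds isometrically in a Cartesian product of $n/2$ trees. For the graphs of Theorem \ref{lowmulti}, fewer trees do not suffice.
\end{theor}

\begin{proof}
The transport of markings is homotopy invariant. So a marking at one vertex of $\widetilde X$ extends to all vertices, and each edge receives the set $I\subset\{1,\dots,N\}$ of the marks it moves. Opposite sides of a square receive equal sets, and adjacent sides receive disjoint sets. Color each hyperplane by $\min I$. Hyperplanes of one color do not cross and are therefore dual to a tree. The distance between two vertices is the number of hyperplanes separating them \cite{Sag}, so the map to the product of the $N$ trees is isometric. For the graphs of Theorem \ref{lowmulti}, $\widetilde X$ contains an $N$-cube, whose edges at a vertex must go to different factors.
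\end{proof}

\subsection{Remarks}
1. In \cite[Section 10.6]{T1}, Turaev defines homomorphisms $\theta_\nu$ from $D(\Gamma)$ to braid groups of $\Gamma$. They depend on a subdivision $\nu$ of the edges and on a v-orientation, that is, a choice of every second vertex in each even cycle. He asks whether the associated permutation representations, taken together, are faithful.

The answer is negative, even for the $\theta_\nu$ themselves. A v-orientation of $\Gamma^6$ is a coloring of the edges of $X(\Gamma^6)=K_6$ by the two vertices of $\Gamma^6$. By Ramsey's theorem there is a monochromatic triangle. It is the dimer complex of a subgraph $\Gamma^3$ with its bipartite v-orientation. By the argument of \cite[Example 10.7]{T1}, the loop around this triangle is killed by all $\theta_\nu$: the moving points stay in disjoint contractible stars, and the other points are fixed. So for each of the finitely many v-orientations, $\bigcap_\nu\operatorname{Ker}\theta_\nu$ is a non-trivial normal subgroup of the free group $D(\Gamma^6)$ of rank $10$. By Section \ref{free}, these subgroups have a non-trivial intersection.

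2. We leave open whether $D(\Gamma)$ always embeds in $SL_n(\ZZ)$. The proof of Theorem \ref{real} gives an embedding in $Sp_n$ over the polynomial ring $\ZZ[\{\xi_s\}]$, but it uses the algebraic independence of the $\xi_s$ in an essential way.

\end{document}
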